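# Normal approximation of heavy-tailed moving averages by Lindeberg's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azmoodeh, Ljungdahl and Thäle proved a multivariate central limit theorem, with rates, for functionals of heavy-tailed Lévy moving averages. We give a short proof that uses neither Malliavin calculus nor Stein's method. It consists of one truncation of the jumps and one Lindeberg replacement, and it gives a stronger theorem. Their other main result, a second-order Poincaré inequality, is no longer needed for this purpose. We give it a separate short proof from first principles.

## 1. Results

For a vector $v$, let $|v|$ be its $\ell^1$ norm and $|v|_e$ its Euclidean norm. Put $\|U\|_q=(\mathbb E|U|^q)^{1/q}$. Let $\mathcal H_3$ be the set of $\varphi\in C^3(\mathbb R^d)$ whose partial derivatives of orders two and three are bounded by $1$. For square-integrable random vectors, define
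$$d_3(U,W)=\sup_{\varphi\in\mathcal H_3}|\mathbb E\varphi(U)-\mathbb E\varphi(W)|.$$

### 1.1. The central limit theorem

Let $L$ be a two-sided real Lévy process with Gaussian variance $\sigma^2$ and Lévy measure $\nu$. Let $g=(g_1,\dots,g_m)$ be a kernel for which
$$X_s=\int_{\mathbb R}g(s-t)\,dL_t\in\mathbb R^m$$
exists. Assume that $0<\beta\le 2$, that $p:=\alpha\beta>2$, and that
$$\sigma^2+\int (x^2\wedge R^2)\,\nu(dx)\le cR^{2-\beta}\quad(R\ge1),\qquad |g_i(t)|\le K|t|^{-\alpha}\quad(|t|\ge1).\tag{H}$$
Let $f\in C^2(\mathbb R^m,\mathbb R^d)$ have components whose partial derivatives of orders $0,1,2$ are bounded by $b$. Set
$$V_n=\frac1{\sqrt n}\sum_{s=1}^n\big(f(X_s)-\mathbb Ef(X_0)\big),\qquad 
r_n=\begin{cases}n^{-1/2},&p>3,\\ n^{-1/2}\log n,&p=3,\\ n^{1-p/2},&2<p<3.\end{cases}$$
When $p=3$ we take $n\ge2$, since $\log 1=0$.

**Theorem 1.** *The series $\Sigma^2=\sum_{h\in\mathbb Z}\operatorname{Cov}(f(X_h),f(X_0))$ converges absolutely, and $\operatorname{Cov}(V_n)^{1/2}\to\Sigma$. The vectors $V_n$ converge in law to $Y\sim N_d(0,\Sigma^2)$, and*
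$$d_3(V_n,Y)\le C\,d^3m^4\,r_n,$$
*where $C$ depends only on $\alpha,\beta,b,c,K$. The matrix $\Sigma^2$ may be singular.*

This contains [1, Theorem 2.3]. That theorem assumes $\sigma=0$, $\beta<2$, a Lévy density at most $c_0|x|^{-1-\beta}$, and
$$|g_i(t)|\le K\big(|t|^{\kappa_i}1_{|t|<1}+|t|^{-\alpha_i}1_{|t|\ge1}\big),\qquad \kappa_i>-1/\beta,\quad\alpha_i\beta>2.$$
These assumptions give (H) with $\alpha=\min_i\alpha_i$ and $c=4c_0/(\beta(2-\beta))$. The bound in [1] is $Cd^4m^4r_n$, with the model constants $c_0$ and $K$ treated as fixed.

### 1.2. The second-order Poincaré inequality

Let $\eta$ be a Poisson process on a measurable space $S$, with $\sigma$-finite intensity $\mu$. Write $D_zU=U(\eta+\delta_z)-U(\eta)$ and $D^2_{x,z}=D_xD_z$. Let $\mathbb D$ be the set of square-integrable functionals $U$ with $DU\in L^2(\mathbb P\otimes\mu)$. As in [1], define
$$\gamma_1^2(U,W)=3\int_{S^3}\|D^2_{x,z}U\,D^2_{y,z}U\|_2\,\|D_xW\,D_yW\|_2\,d\mu^3,$$
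$$\gamma_2^2(U,W)=\int_{S^3}\|D^2_{x,z}U\,D^2_{y,z}U\|_2\,\|D^2_{x,z}W\,D^2_{y,z}W\|_2\,d\mu^3,$$
and, for $F=(F_1,\dots,F_d)$,
$$\gamma_3=\sum_{i,j,k=1}^d\int_S\big\||D_zF_jD_zF_k|\wedge|D_zF|_e\big\|_{3/2}\,\|D_zF_i\|_3\,\mu(dz).$$

**Theorem 2.** *If $F_1,\dots,F_d\in\mathbb D$ are centred and $Y\sim N_d(0,\operatorname{Cov}F)$, then*
$$d_3(F,Y)\le\sum_{i,k=1}^d\Big(\tfrac1{\sqrt3}\gamma_1(F_i,F_k)+\tfrac13\gamma_2(F_i,F_k)\Big)+\gamma_3.$$

Replacing $1/\sqrt3$ and $1/3$ by $1$ gives [1, Theorem 2.1].

### 1.3. Previous work and what is new

Central limit theorems for bounded functionals of infinite-variance moving averages are due to Hsing [7] and Pipiras and Taqqu [12]. Basse-O'Connor, Podolskij and Thäle [2] obtained the rate $r_n$ in Wasserstein distance for $d=m=1$ and causal kernels. The multivariate two-sided theorem is from [1], and I know of no other proof of it.

That proof represents $V_n$ as a Poisson functional and applies the second-order Poincaré inequality. The inequality rests on chaos expansions, the Kabanov–Skorohod integral, the inverse Ornstein–Uhlenbeck operator, and Lemma 3.4 and Proposition 4.1 of Last, Peccati and Schulte [9]. The integrals $\gamma_1,\gamma_2,\gamma_3$ are then estimated, the last by a long case analysis over the time and size of a jump. Related inequalities of Schulte and Yukich [13], Trauthwein [14], and Trauthwein and Yukich [15] also use Malliavin calculus.

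The contributions here are as follows.

* **A direct proof of Theorem 1 (Section 2).** It uses none of this machinery and no such case analysis. All three rates come from one estimate: the total influence $B$ of a unit time interval satisfies $\mathbb P(B>u)=O(u^{-p})$.
* **A stronger statement.** A Gaussian component is allowed, and $\nu$ need not have a density. Nothing is assumed about $g$ near zero beyond the existence of $X$, so the constant does not depend on the $\kappa_i$. The factor $d^4$ becomes $d^3$. We also bound the error from replacing $\operatorname{Cov}(V_n)$ by $\Sigma^2$, a step not carried out in the arXiv version of [1].
* **A self-contained proof of Theorem 2 (Section 3).** It keeps the Gaussian interpolation of [1, 11]. One elementary coupling replaces the operator calculus and both results imported from [9].

The individual tools are classical. The replacement method is Lindeberg's [10]; for rates for martingales and for functions of finite-variance linear processes, see [4]. Resampling one coordinate comes from Efron and Stein [5] and was used for normal approximation by Chatterjee [3]. Our coefficients $\theta_k$ are truncated versions of Wu's dependence measure [16]. The truncated Taylor remainder and the Poisson analogue of (1) below are used in [1, 2].

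Sections 2 and 3 are independent, and neither invokes a theorem from these papers.

## 2. Proof of Theorem 1

In this section $C$ depends only on $\alpha,\beta,b,c,K$, and superscripts denote coordinates.

### 2.1. Resampling one block

The paths $\omega_j=(L_{j+t}-L_j)_{0\le t\le1}$, $j\in\mathbb Z$, are i.i.d. Splitting the integral at the integers gives
$$X_s=\sum_{j\in\mathbb Z}\xi_{s-j}(\omega_j),\qquad\text{where}\quad \xi_k(\omega_0)=\int_0^1g(k-t)\,dL_t.$$
The series has independent terms and converges in probability, hence almost surely.

Let $(\omega_j')$ be an independent copy of $\omega=(\omega_j)$. Let $\Delta_jU$ be $U$ minus its value after $\omega_j$ is replaced by $\omega_j'$. Define
$$a_{s,j}=1\wedge|\Delta_jX_s|,\qquad B_j=\sum_{s\in\mathbb Z}a_{s,j},\qquad B=B_0,\qquad \theta_k=\|a_{k,0}\|_2,\qquad\Theta=\sum_{k\in\mathbb Z}\theta_k.$$
The pair $(a_{s,j},B_j)$ depends only on $(\omega_j,\omega_j')$ and has the law of $(a_{s-j,0},B)$. Also $\|B\|_2\le\Theta$.

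If a function $h$ and its first partial derivatives are bounded by $b$, then $|h(x)-h(x-v)|\le2b(1\wedge|v|)$. The vector $\Delta_jX_s$ does not depend on $\omega_l$ for $l\neq j$. Applying this bound once and then twice therefore gives
$$|\Delta_jf^i(X_s)|\le2b\,a_{s,j},\qquad|\Delta_l\Delta_jf^i(X_s)|\le4b\,a_{s,j}a_{s,l}\quad(l\ne j).\tag{1}$$

Let $\mathcal F_j=\sigma(\omega_l:l\le j)$. For a square-integrable function $U$ of $\omega$,
$$\mathbb E[U\mid\mathcal F_j]-\mathbb E[U\mid\mathcal F_{j-1}]=\mathbb E[\Delta_jU\mid\mathcal F_j].\tag{2}$$
These differences are orthogonal. By martingale convergence and the zero–one law, they sum to $U-\mathbb EU$ in $L^2$. Hence, for two such real functions,
$$|\operatorname{Cov}(U,W)|\le\sum_l\|\Delta_lU\|_2\,\|\Delta_lW\|_2.\tag{3}$$

### 2.2. The influence of one block

This is the only step that uses (H).

**Lemma 3.** *We have $\theta_k\le Cm(1+|k|)^{-p/2}$, and hence $\Theta\le Cm$. Moreover, $\mathbb P(B>u)\le Cm^2u^{-p}$ for all $u>0$.*

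*Proof.* We have $\Delta_0X_k=\int_0^1g(k-t)\,d\tilde L_t$, where $\tilde L=\omega_0-\omega_0'$ is a symmetric Lévy process on $[0,1]$. Fix $u\ge2$, and let $J$ be the event that $\tilde L$ has a jump of modulus greater than $u^\alpha$. By (H),
$$\mathbb P(J)\le2\nu(|x|>u^\alpha)\le2cu^{-p}.$$
Deleting these jumps leaves a Lévy process $\hat L$. It is centred by symmetry, and $\operatorname{Var}\hat L_1\le2cu^{2\alpha-p}$ by (H).

For $|k|\ge2$, put $\zeta_k=\int_0^1g(k-t)\,d\hat L_t$. Outside $J$ we have $a_{k,0}\le|\zeta_k|$. Since $|k-t|\ge|k|/2\ge1$, the Itô isometry gives
$$\|\zeta_k\|_2\le Cm\,|k|^{-\alpha}u^{\alpha-p/2}.$$
The choice $u=|k|$ yields $\theta_k\le\mathbb P(J)^{1/2}+\|\zeta_k\|_2\le Cm|k|^{-p/2}$.

For any $u\ge2$, outside $J$ we have $B\le3u+\sum_{|k|>u}|\zeta_k|$. As $\alpha>1$, this sum has $L^2$ norm at most $Cmu^{1-p/2}$. Chebyshev's inequality gives $\mathbb P(B>4u)\le Cm^2u^{-p}$. For small $|k|$ and small $u$, the assertions are trivial. ∎

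### 2.3. The Lindeberg replacement

**Proposition 4.** *If $Y_n\sim N_d(0,\operatorname{Cov}V_n)$, then*
$$d_3(V_n,Y_n)\le Cd^3\left(\frac{\Theta^3+\Theta^4}{\sqrt n}+\mathbb E\Big[B^2\Big(1\wedge\frac B{\sqrt n}\Big)\Big]\right).$$

*Proof.* Put
$$S_j=\mathbb E[V_n\mid\mathcal F_j],\qquad M_j=S_j-S_{j-1},\qquad \lambda=\frac{4b}{\sqrt n},\qquad A_j=\sum_{s=1}^na_{s,j}\le B_j.$$
A bar over $a_{s,j}$, $A_j$ or $B_j$ means that $\omega_j'$ has been integrated out.

By (2), $M_j$ is obtained from $\Delta_jV_n$ by integrating out $\omega_j'$ and $\omega_{j+1},\omega_{j+2},\dots$. This integration commutes with $\Delta_l$ for $l<j$. So (1) gives
$$|M_j^i|\le\lambda\bar A_j\le\lambda\bar B_j,\qquad|\Delta_lM_j^i|\le\lambda\sum_{s=1}^n\bar a_{s,j}\,a_{s,l}\quad(l<j).\tag{4}$$

Take Gaussian vectors $Z_j\sim N_d(0,\operatorname{Cov}M_j)$, independent of each other and of everything else, and let $T_j=\sum_{l>j}Z_l$. By orthogonality of the $M_j$, we may take $Y_n=\sum_lZ_l$. Then $S_j+T_j$ converges in $L^2$ to $V_n$ as $j\to\infty$, and to $Y_n$ as $j\to-\infty$.

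Fix $\varphi\in\mathcal H_3$. Its gradient grows at most linearly, so $U\mapsto\mathbb E\varphi(U)$ is continuous on $L^2$. Telescoping, with $W_j=S_{j-1}+T_j$, gives
$$\mathbb E\varphi(V_n)-\mathbb E\varphi(Y_n)=\sum_{j\in\mathbb Z}\mathbb E\big[\varphi(W_j+M_j)-\varphi(W_j+Z_j)\big].$$

Expand to second order at $W_j$. The first-order terms have mean zero, and the remainder for an increment $v$ is at most $|v|^2\wedge|v|^3$. Define
$$H_j^{ik}=\mathbb E[\partial_{ik}\varphi(W_j)\mid\mathcal F_{j-1}],\qquad Q_j^{ik}=\mathbb E[M_j^iM_j^k\mid\mathcal F_{j-1}].$$
Since $T_j$ is independent of $\omega$ and $\mathbb E Z_j^iZ_j^k=\mathbb EQ_j^{ik}$, we obtain
$$|\mathbb E\varphi(V_n)-\mathbb E\varphi(Y_n)|\le\frac12\sum_{i,k}\sum_j|\operatorname{Cov}(H_j^{ik},Q_j^{ik})|+\sum_j\mathbb E\big[|M_j|^2\wedge|M_j|^3\big]+\sum_j\mathbb E|Z_j|^3.\tag{5}$$

*First sum.* We apply (3), in which only $l<j$ contributes. The variable $H_j^{ik}$ is a $1$-Lipschitz function of $S_{j-1}$ for the $\ell^1$ norm. Thus
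$$\|\Delta_lH_j^{ik}\|_2\le\|\Delta_lS_{j-1}\|_2\le\|\Delta_lV_n\|_2\le d\lambda\Theta.$$
The bound $\lambda\bar B_j$ in (4) depends only on $\omega_j$, so it still holds after $\omega_l$ is resampled. Therefore
$$|\Delta_l(M_j^iM_j^k)|\le2\lambda^2\bar B_j\sum_{s=1}^n\bar a_{s,j}\,a_{s,l}.$$
Integrate out $\omega_j$, using $\mathbb E[\bar B_j\bar a_{s,j}]\le\Theta\theta_{s-j}$, and then take the $L^2$ norm:
$$\|\Delta_lQ_j^{ik}\|_2\le2\lambda^2\Theta\sum_{s=1}^n\theta_{s-j}\theta_{s-l}.$$
The right side sums over all $j$ and $l$ to $2n\lambda^2\Theta^3$. So the first term of (5) is at most $n(d\lambda)^3\Theta^4\le Cd^3\Theta^4/\sqrt n$.

*Second sum.* The function $\Psi(x)=x^3/(1+x)$ is increasing and convex on $[0,\infty)$, and $\Psi(x)\le x^2\wedge x^3\le2\Psi(x)$. By (4), Jensen's inequality and $A_j\le B_j$,
$$\mathbb E\big[|M_j|^2\wedge|M_j|^3\big]\le2\,\mathbb E\Psi(d\lambda A_j)\le\frac{Cd^3}n\sum_{s=1}^n\mathbb E\Big[a_{s,j}B_j\Big(1\wedge\frac{B_j}{\sqrt n}\Big)\Big].$$
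Replace $(a_{s,j},B_j)$ by $(a_{s-j,0},B)$, which has the same law. Since $\sum_ja_{s-j,0}=B$ for every $s$, summing over $j$ gives the bound $Cd^3\,\mathbb E[B^2(1\wedge B/\sqrt n)]$.

*Third sum.* As $Z_j$ is Gaussian, $\|Z_j\|_3\le2\sum_i\|M_j^i\|_2\le2d\lambda\|A_j\|_2$. We have $\|A_j\|_2\le\Theta$ and $\sum_j\|A_j\|_2\le n\Theta$. So the third sum is at most $8n(d\lambda\Theta)^3\le Cd^3\Theta^3/\sqrt n$. ∎

### 2.4. Conclusion

Integrating the tail bound of Lemma 3 gives
$$\begin{aligned}\mathbb E\Big[B^2\Big(1\wedge\frac B{\sqrt n}\Big)\Big]&\le3\int_0^\infty u\Big(1\wedge\frac u{\sqrt n}\Big)\mathbb P(B>u)\,du\\&\le Cm^2\Big(\frac1{\sqrt n}+\frac1{\sqrt n}\int_1^{\sqrt n}u^{2-p}\,du+\int_{\sqrt n}^\infty u^{1-p}\,du\Big)\le Cm^2r_n.\end{aligned}$$
Since $\Theta\le Cm$, Proposition 4 yields $d_3(V_n,Y_n)\le Cd^3m^4r_n$.

It remains to compare $Y_n$ with $Y$. By (1) and (3), each entry of $G_h=\operatorname{Cov}(f(X_h),f(X_0))$ has modulus at most $4b^2\sum_l\theta_{l+h}\theta_l$. So $\Sigma^2=\sum_hG_h$ converges absolutely.

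By stationarity, $\Sigma^2-\operatorname{Cov}V_n=\sum_h(1\wedge|h|/n)G_h$. Lemma 3 gives $\theta_k\le Cm(1+|k|)^{-q/2}$ with $q=p\wedge3\in(2,3]$. Each entry of $\Sigma^2-\operatorname{Cov}V_n$ therefore has modulus at most
$$4b^2\sum_{k,l}\Big(1\wedge\frac{|k-l|}n\Big)\theta_k\theta_l\le8b^2\Theta\sum_k\Big(1\wedge\frac{|k|}n\Big)\theta_k\le Cm^2n^{1-q/2}\le Cm^2r_n.$$
In particular, $\Sigma^2$ is positive semidefinite, and $\operatorname{Cov}(V_n)^{1/2}\to\Sigma$ by continuity of the square root.

Write each of $Y_n$ and $Y$ as a sum of $N$ i.i.d. Gaussian vectors, and replace the summands one at a time as above. The Taylor remainders total $O(N^{-1/2})$. Letting $N\to\infty$ gives
$$d_3(Y_n,Y)\le\frac12\sum_{i,k}\big|(\Sigma^2-\operatorname{Cov}V_n)_{ik}\big|\le Cd^2m^2r_n.$$
The triangle inequality proves the stated bound. Finally, $\cos\langle t,\cdot\rangle$ and $\sin\langle t,\cdot\rangle$ are multiples of members of $\mathcal H_3$. So the characteristic functions converge, and $V_n\to Y$ in law. ∎

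## 3. Proof of Theorem 2

For $t\in[0,1]$, let $\chi_0,\chi_1,\chi_2$ be independent Poisson processes with intensities $t\mu$, $(1-t)\mu$, $(1-t)\mu$. Write $\mathbb E_t$ for their expectation. Both
$$\eta=\chi_0+\chi_1\qquad\text{and}\qquad\eta'=\chi_0+\chi_2$$
are Poisson with intensity $\mu$. Primed functionals are evaluated at $\eta'$, and unprimed ones at $\eta$. We write $\|\cdot\|_*$ for the norm of $L^2(\mathbb P\otimes\mu)$.

The following identity is known; see [8, Theorem 8.1], and [6] for the interpolation idea. We include a direct proof.

**Lemma 5.** *For $U,W\in\mathbb D$,*
$$\operatorname{Cov}(U,W)=\int_0^1\mathbb E_t\int_SD_zU\,D_zW'\,\mu(dz)\,dt.\tag{6}$$
*Consequently, every integrable functional satisfies $\operatorname{Var}U\le\|DU\|_*^2$.*

*Proof.* First let $\mu$ be finite and $U,W$ bounded. For a Poisson process $\chi$ of intensity $a\mu$ and bounded $H$,
$$\mathbb EH(\chi)=e^{-a\mu(S)}\sum_{k\ge0}\frac{a^k}{k!}\int H(\delta_{z_1}+\dots+\delta_{z_k})\,d\mu^k,$$
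and so $\frac d{da}\mathbb EH(\chi)=\int\mathbb ED_zH(\chi)\,\mu(dz)$. Apply this to each of the three intensities. With $U_+=U+D_zU$ and $W_+'=W'+D_zW'$, we get
$$\frac d{dt}\mathbb E_t[UW']=\int\mathbb E_t\big[(U_+W_+'-UW')-(U_+-U)W'-U(W_+'-W')\big]\,\mu(dz).$$
The bracket equals $D_zU\,D_zW'$. Since $\eta,\eta'$ are independent at $t=0$ and equal at $t=1$, (6) follows.

In general, both sides of (6) are continuous for the norm $\|U\|_2+\|DU\|_*$. Clipping $U$ to $[-R,R]$ does not increase $|DU|$, and it approximates $U$ in this norm as $R\to\infty$. So we may assume that $U,W$ are bounded.

Take sets $E_N\uparrow S$ of finite measure, and obtain $U_N$ from $U$ by integrating out $\eta|_{S\setminus E_N}$. Then
$$D_zU_N=1_{E_N}(z)\,\mathbb E\big[D_zU\,\big|\,\eta|_{E_N}\big].$$
Martingale convergence and dominated convergence in $z$ give $U_N\to U$ in the same norm. The finite case applies to $U_N,W_N$, and (6) follows.

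Taking $W=U$ and using Cauchy–Schwarz gives the variance bound on $\mathbb D$. Clipping and Fatou's lemma extend it to integrable $U$. ∎

**Step 1: a variance bound.** Define the integrable variables
$$\Gamma_{ik}=\int D_xF_k\,D_xF_i'\,\mu(dx).$$
By (6), $\sigma_{ik}:=\mathbb EF_iF_k=\int_0^1\mathbb E_t\Gamma_{ik}\,dt$. Put
$$I_1(z)=\int|D^2_{x,z}F_k\,D_xF_i'|\,\mu(dx),\qquad I_2(z)=\int|D_xF_k\,D^2_{x,z}F_i'|\,\mu(dx),$$
$$I_3(z)=\int|D^2_{x,z}F_k\,D^2_{x,z}F_i'|\,\mu(dx).$$
Adding a point $z$ to $\chi_1$, $\chi_2$ or $\chi_0$ changes $\Gamma_{ik}$ by at most $I_1$, $I_2$ or $I_1+I_2+I_3$, respectively.

Regard the three processes as one Poisson process on $S\times\{0,1,2\}$. The variance bound of Lemma 5 and Minkowski's inequality give
$$\sqrt{\operatorname{Var}_t\Gamma_{ik}}\le\|I_1\|_*+\|I_2\|_*+\sqrt t\,\|I_3\|_*\le\frac{\gamma_1(F_k,F_i)+\gamma_1(F_i,F_k)}{\sqrt3}+\sqrt t\,\gamma_2(F_i,F_k).\tag{7}$$
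For the second inequality, write each $I_j(z)^2$ as a double integral, and separate the primed from the unprimed factors by Cauchy–Schwarz.

**Step 2: interpolation.** Take $Y$ independent of $F$, fix $\varphi\in\mathcal H_3$, and let $\Phi(u)=\mathbb E\varphi(\sqrt uF+\sqrt{1-u}\,Y)$. For fixed $u\in(0,1)$, the functions
$$\psi_i(x)=u^{-1/2}\,\mathbb E\,\partial_i\varphi(\sqrt u\,x+\sqrt{1-u}\,Y)$$
have first and second partial derivatives bounded by $1$. In particular, $\psi_i(F)\in\mathbb D$. Gaussian integration by parts gives
$$2\Phi'(u)=\sum_i\mathbb E[F_i\psi_i(F)]-\sum_{i,k}\sigma_{ik}\,\mathbb E\,\partial_k\psi_i(F).\tag{8}$$

With $v=D_zF$, Taylor's formula gives $D_z\psi_i(F)=\sum_k\partial_k\psi_i(F)v_k+\rho_i(z)$, where
$$|\rho_i(z)|\le2\big(|v|\wedge|v|^2\big)\le2\sum_{j,k}\big(|v_jv_k|\wedge|v|_e\big).\tag{9}$$
To check the last inequality, note that the sum equals $|v|^2$ if all $|v_j|\le1$. If some $|v_j|>1$, the terms with that $j$ already contribute at least $|v|$.

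Applying (6) to $\psi_i(F)$ and $F_i$ turns (8) into
$$2\Phi'(u)=\int_0^1\Big(\sum_{i,k}\operatorname{Cov}_t\big(\partial_k\psi_i(F),\Gamma_{ik}\big)+\sum_i\int\mathbb E_t[\rho_i(z)D_zF_i']\,\mu(dz)\Big)dt.$$
Each covariance is bounded in modulus by (7), because $|\partial_k\psi_i|\le1$. By (9) and Hölder's inequality, the last sum has modulus at most $2\gamma_3$. Hence
$$|\Phi'(u)|\le\sum_{i,k}\Big(\tfrac1{\sqrt3}\gamma_1(F_i,F_k)+\tfrac13\gamma_2(F_i,F_k)\Big)+\gamma_3.$$
Integrating over $u\in(0,1)$ proves Theorem 2. ∎
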